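\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\dist{\mathrm{dist}}

\begin{document}

\title{Coherent control of $N$ nuclear spins in near-optimal time\\ using the anisotropic hyperfine interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that pulses on one electron spin can perform any gate between two of $N$ hyperfine-coupled nuclear spins, with error $\epsilon$ on the entire register, in time $O(d^{-1}\log(N/\epsilon))$ plus a polylogarithmic term. Here $d$ is the separation of the targets from their neighbors in the two-dimensional spectrum of nuclear frequencies. Their one-dimensional lines may overlap. For couplings spread over a fixed region the gate time grows as $\sqrt N\log N$, compared with $N$ for addressing by a single resonance, and we prove that no control of the electron can improve on $\sqrt N$. The sequence has polylogarithmically many pulses, refocuses static electron offsets exactly, and needs electron coherence for only a polylogarithmic time. The results are analytical and assume hard pulses.
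\end{abstract}
\maketitle

\section{Introduction}

Nuclear spins around a localized electron form a long-lived quantum register, and an anisotropic hyperfine interaction allows this register to be operated with microwaves alone. Hodges \emph{et al.} \cite{Hodges} and Khaneja \cite{Khaneja} showed that such control is universal, without bounding the time it takes. Zhang, Ryan, Laflamme and Baugh \cite{Zhang} used it to demonstrate an entangling gate between two nuclei. Their numerically optimized pulse had a simulated fidelity of $98\%$, or $68\%$ with electron dephasing and line broadening, and they set efficient, high-fidelity control of $N$ nuclei as the goal.

Time-optimal sequences have since been found for one nucleus \cite{Aiello}. Larger registers are operated with resonant decoupling sequences \cite{Taminiau}, which have been refined for selectivity \cite{Casanova,Haase} and for parallel operation \cite{Tratzmiller,Takou}. With an added radiofrequency drive \cite{Bradley,Ommen}, two-qubit fidelities now average $99.18\%$ in a seven-qubit register \cite{Riggelen}. Both hyperfine components can be exploited in tuning decoupling gates \cite{Takou}, but a nucleus is singled out mainly by one resonance condition. Since $N$ lines in a fixed band are typically $O(1/N)$ apart, the usual Fourier estimate gives a gate time proportional to $N$. The electron must stay coherent for this time, unless its state is stored in a memory nucleus \cite{Wang}.

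Here we determine how the gate time must scale with $N$, to within a logarithm. It scales as $\sqrt N$. The gain comes from the anisotropy, which makes the two precession frequencies of a nucleus independent coordinates. To our knowledge this is the first construction with a proven sublinear gate time and a bound on the error of the whole register.

\section{Theory}

We use the Hamiltonian of Ref.~\cite{Zhang} with $N$ spin-$1/2$ nuclei. In the rotating frame of the electron,
\begin{equation}
\mathcal H=\delta S_z+\sum_{l=1}^N\left[\omega_l I^l_z+S_z(A_lI^l_z+B_lI^l_x)\right],
\end{equation}
where $\delta$ is an unknown static offset. The controls are instantaneous rotations of the electron. The axes of each nucleus can be chosen so that $\omega_l$ and $B_l$ are positive. In units of a fixed hyperfine scale, we assume that every $p_l=(\omega_l,A_l,B_l)$ lies in
\begin{equation}
K=L\times[-1,1]\times[a,1].
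\end{equation}
Here $L$ is a finite set of positive Larmor frequencies, one for each species, and $0<a<1$. Throughout, $C$ and $\kappa$ denote positive constants that depend only on $K$, while $C_0$ and $c$ are absolute. All norms are operator norms.

With the electron up or down, a nucleus precesses at
\begin{equation}
\nu_{\uparrow,\downarrow}(p)=\sqrt{(\omega\pm A/2)^2+B^2/4}.
\end{equation}
The mirror point $\bar p=(\omega,-A,B)$ has these frequencies interchanged. Thus $p$ and $\bar p$ label the two cross peaks of the nucleus in a HYSCORE spectrum \cite{Hofer}. For points of the same species define
\begin{equation}
\dist(p,p')=\max_{s=\uparrow,\downarrow}|\nu_s(p)-\nu_s(p')|,
\end{equation}
and for different species set $\dist=\infty$. Given $0<d\le a/4$, call nucleus $j$ \emph{$d$-resolved} if $p_j$ is at distance at least $d$ from the other $2N-1$ entries of the list $p_1,\bar p_1,\dots,p_N,\bar p_N$. This is a quantitative form of Khaneja's controllability condition \cite{Khaneja}. Each frequency of $j$ may coincide with that of some other nucleus, and no ESR line need be resolved.

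We prove three statements, for any $0<\epsilon\le1/4$.

\emph{(I) Gate time.} Let $j$ and $k$ be $d$-resolved, and let $G$ be any unitary on these two nuclei, extended by the identity on the electron and on all other nuclei. There is a sequence of $P$ pulses, of duration $T$, whose propagator is within $\epsilon$ of $G$ up to a global phase, with
\begin{align}
T&\le\frac{C_0}{d}\ln\frac N\epsilon+C\ln^c\frac{N}{\epsilon d},\label{time}\\
P&\le C\ln^c\frac{N}{\epsilon d}.\label{count}
\end{align}
The propagator is exactly independent of $\delta$. The sequence depends on $K,p_j,p_k,G,N,d$ and $\epsilon$, but not on the parameters of the other nuclei.

\emph{(II) Dephasing.} The action of this sequence on the nuclei is sensitive to electron dephasing only during windows of total length
\begin{equation}
T_{\rm coh}\le C\ln^c(N/\epsilon),\label{coh}
\end{equation}
however small $d$ is. Under Markovian dephasing with time constant $T_{2e}$, and for any initial state, the final nuclear state is within trace distance $\epsilon+T_{\rm coh}/2T_{2e}$ of the ideal one.

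\emph{(III) Speed limits.} Allow an arbitrary control Hamiltonian on the electron, of unlimited strength and bandwidth. Suppose it produces a controlled-$Z$ gate on $j,k$ with error $\epsilon$, while a third nucleus $l$ belongs to the same species as $j$. Writing $\mathbf h=(B,0,A)$,
\begin{equation}
T\ge 1/|\mathbf h_j-\mathbf h_l|.\label{low1}
\end{equation}
Suppose further that the same control works wherever $p_l$ lies at distance at least $d$ from $p_j,\bar p_j,p_k,\bar p_k$, as it does in (I). If these four points are distinct and $d$ is small compared with their separations, then
\begin{equation}
T\ge\frac{1}{Cd}\ln\frac1\epsilon .\label{low2}
\end{equation}
For such controls and $\epsilon\le1/N$, the first term of Eq.~(\ref{time}) is therefore optimal up to a constant factor.

These bounds fix the scaling with $N$. In any large register within $K$, Eq.~(\ref{low1}) forces $T\ge\sqrt N/C$ for most pairs. On the other hand, couplings on a regular grid make every nucleus $d$-resolved with $d\propto1/\sqrt N$. For couplings drawn independently from a bounded density, the same holds for a given pair with any prescribed probability below one. With $\epsilon$ constant or an inverse power of $N$, Eq.~(\ref{time}) then gives
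\begin{equation}
T=O(\sqrt N\ln N).
\end{equation}
If the vectors $\mathbf h_l$ were confined to a line, Eq.~(\ref{low1}) would instead force $T\ge N/C$.

We now construct the gate. Auxiliary statements and the speed limits are proved in the supplementary material. Write $R_{\mathbf n}(\theta)=e^{-i\theta\,\mathbf n\cdot\mathbf I}$ for a nuclear rotation, $X_l,Y_l,Z_l$ for nuclear Pauli matrices, and $\sigma_{x,y,z}$ for those of the electron. A \emph{word} is a finite product of the one-spin propagators
\begin{equation}
E_{\uparrow,\downarrow}(t)=e^{-it(\omega\hat z\pm\mathbf h/2)\cdot\mathbf I},\qquad t\ge0,
\end{equation}
regarded as a function $w:K\to SU(2)$. It is executed as a series of delays, with an even number of electron $\pi_x$ pulses selecting the manifolds \cite{Khaneja}. An electron that starts in $\ket\downarrow$ sees $\mathbf h$ reversed, which amounts to replacing $p$ by $\bar p$ and conjugating by $Z$. Up to a global sign, the propagator is therefore $e^{-i\delta\Delta S_z}V[w]$, where
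\begin{align}
V[w]={}&\ket\uparrow\bra\uparrow\otimes\bigotimes_l w(p_l)\nonumber\\
&+\ket\downarrow\bra\downarrow\otimes\bigotimes_l Z_l\,w(\bar p_l)\,Z_l .\label{V}
\end{align}
The imbalance $\Delta$ is the total delay of type $\uparrow$ minus that of type $\downarrow$. Padding a word makes it zero.

Two kinds of word are needed. A \emph{collective} word approximates $R_y(\theta)$ on all of $K$, and has length polylogarithmic in the inverse error. Both precession axes lie in the $xz$ plane, so a collective $R_y(\pi)$ reverses the free evolution of every nucleus. This makes inverses of words available.

A \emph{selective} word approximates a chosen rotation at one point $p_0$, and the identity at all points at least $d$ away. It is built from filters that each test one frequency on one time scale. The filters are joined by group commutators, which are trivial whenever either argument is trivial. The times spent resolving $\nu_\uparrow$ and $\nu_\downarrow$ thus add, and one of about $d^{-2}$ cells is selected in a time of about $d^{-1}$. By Eq.~(\ref{V}), selective words at $p_j$ and $\bar p_j$ give any rotation of nucleus $j$, either unconditional or conditioned on $\sigma_z$.

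Entanglement is generated by collective words alone. Let $n=\sum_l(1-Y_l)/2$ count the nuclei pointing along $-\hat y$. Equation~(\ref{V}) gives $V[R_y(\theta)]=e^{-i\theta\sigma_z(N/2-n)}$. With $\theta=\pm2\pi/3$ and electron rotations we obtain
\begin{equation}
W_\phi=\exp\left[\tfrac{2\pi i}{3}\,n\,(\sigma_x\cos\phi+\sigma_y\sin\phi)\right]
\end{equation}
and its inverse. Put $Q=W_0W_\phi W_0$ with $\cos\phi=-1/3$. If $n$ is a multiple of $3$, then $Q=1$. Otherwise, taking traces over the electron,
\begin{equation}
\tfrac12\mathrm{Tr}\,Q=\tfrac14+\tfrac34\cos\phi=0,
\end{equation}
and $\mathrm{Tr}(\sigma_zQ)=\mathrm{Tr}(\sigma_zW_\phi)=0$. In this case $Q$ is a $\pi$ rotation about a transverse axis, and it reverses $\sigma_z$. Since $n^2\equiv1\pmod3$ for exactly these $n$,
\begin{equation}
D\equiv Q^{-1}e^{-i\pi\sigma_z/3}Q=e^{-i\pi\sigma_z/3}\,e^{2\pi i\sigma_zn^2/3}.\label{D}
\end{equation}
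As in the geometric gate of Ref.~\cite{Madzik}, the electron returns to its starting level and leaves a phase on the nuclei. Here the phase couples all pairs equally.

One pair is extracted by an echo, in the manner used for global gates on trapped ions \cite{Nebendahl}. The only term of $n^2$ that is odd in both $Y_j$ and $Y_k$ is $Y_jY_k/2$. Hence
\begin{align}
D\,(X_jD^{-1}X_j)&(X_kD^{-1}X_k)(X_jX_kDX_jX_k)\nonumber\\
&=e^{4\pi i\sigma_zY_jY_k/3}.\label{echo}
\end{align}
Conjugating by a flip $R_x(\pi)$ of nucleus $j$, conditioned on $\ket\downarrow$, replaces $Y_j$ by $\sigma_zY_j$. This leaves the purely nuclear gate $-e^{i\pi Y_jY_k/3}$. Any fixed entangling gate yields an exact controlled-NOT in finitely many uses, given one-qubit gates \cite{Bremner}, and three controlled-NOTs yield any $G$ \cite{Vidal}. Every $G$ therefore requires only a bounded number of collective and selective words.

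The slow, selective words contain only $\pi$ pulses, and Eq.~(\ref{D}) commutes with $\sigma_z$. An electron phase acquired during a selective word thus never reaches the nuclei. This is the origin of (II).

\section{Conclusion}

We have extended electron-mediated entangling gates from two nuclei to any resolved pair among $N$, with arbitrarily small error and nearly optimal scaling of the duration. Of the two errors that lowered the simulated fidelity in Ref.~\cite{Zhang}, static broadening is removed exactly, and dephasing is confined to a time that does not grow with spectral crowding. Gates can be concatenated, so a circuit of $g$ gates follows on replacing $\epsilon$ by $\epsilon/g$.

Several limitations remain. First, these are scaling results, and we report no experiment or simulation. The exponent $c$ is large and has not been optimized, and we give no estimate of $C$, which grows as the anisotropy $a$ decreases. We do not claim a shorter pulse than numerical optimization gives for today's small registers. Secondly, the pulses must be hard, whereas the experiment of Ref.~\cite{Zhang} had a Rabi frequency below the spectral width. Finally, we take the two target couplings as known, and we neglect electron $T_1$, nuclear relaxation and nuclear dipolar couplings. A natural next step is to replace the collective words by numerically optimized ones, which is a one-nucleus design problem for any $N$.

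\newpage
\appendix

\section{Supplementary material}

The \emph{size} of a word is its number of factors plus its duration. We first obtain words of fixed accuracy (S1), then collective words (S2), and then selective words (S3).

\subsection{Starting words of fixed accuracy}

\emph{(S1) For every continuous $\mathbf v:K\to\mathbb R^3$, the function $e^{-i\mathbf v\cdot\mathbf I}$ is a uniform limit of words on $K$.}

We use the polynomial method of Li and Khaneja \cite{Li}. Let $\mathcal C$ be the set of continuous $\mathbf v$ for which $e^{-it\mathbf v\cdot\mathbf I}$ is such a limit for all $t\ge0$. The Trotter and commutator product formulas converge uniformly on $K$. Hence $\mathcal C$ is a closed convex cone, and the subspace $\mathfrak g=\mathcal C\cap(-\mathcal C)$ is closed under cross products.

The cone contains $\omega\hat z\pm\mathbf h/2$, and so it contains $\mathbf g=\omega\hat z$. Because $L$ is finite, $e^{-it\omega I_z}$ returns arbitrarily close to $1$ on all of $K$ at arbitrarily large $t$. Thus $-\mathbf g\in\mathcal C$, and it follows that $\mathbf g,\mathbf h\in\mathfrak g$. Now $\mathbf g\times\mathbf h=\omega B\hat y$, and for any scalar function $f$,
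\begin{align}
\mathbf g\times(\mathbf g\times f\hat y)&=-\omega^2f\hat y,\nonumber\\
\mathbf g\times(\mathbf h\times f\hat y)&=-\omega Af\hat y,\\
\mathbf h\times(\mathbf h\times f\hat y)&=-(A^2+B^2)f\hat y.\nonumber
\end{align}
The three multipliers separate the points of $K$, and $\omega B$ never vanishes. By the Stone--Weierstrass theorem, $\mathfrak g$ contains $f\hat y$ for every continuous $f$. A cross product with $\mathbf g$ gives every $f\hat x$, and a further one with $\hat y$ gives every $f\hat z$. This proves (S1).

We apply (S1) only to finitely many functions, at fixed accuracy. The resulting words depend only on $K$ and have size at most $C$.

\subsection{Self-correcting collective rotations}

For $q\in SU(2)$ and a real function $\psi$ on $K$, write $q^\psi(p)=R_y(\psi(p))\,q\,R_y(-\psi(p))$.

\emph{(S2) For each $0<\eta\le1/2$ there is a function $\psi$ such that every $q^\psi$ is approximated within $\eta$, uniformly on $K$, by a word of size at most $C\ln^c(1/\eta)$.}

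Rotations about $y$ are unaffected by $\psi$, so this includes the collective words. The proof is an iteration in the spirit of Ref.~\cite{Tycko}. It uses time-symmetric sequences, as in Ref.~\cite{Luy}, to hold the $y$ axis fixed.

Each $E_s(t)$ is a symmetric matrix, so the transpose of a word is the same word read backwards. A symmetric element of $SU(2)$ is a rotation about an axis in the $xz$ plane. Say that two symmetric words $u,v$ have \emph{defect} $\zeta$ if at each $p$, after conjugating both by a suitable rotation about $y$,
\begin{align}
u&=R_y(\gamma)R_x(\pi/4+\alpha)R_y(-\gamma),\nonumber\\
v&=R_z(\pi/4+\beta),\label{defect}
\end{align}
with $|\alpha|,|\beta|,|\gamma|\le\zeta$. This conjugation is by a real orthogonal matrix, so it commutes with transposition. Any symmetric pair within a small distance $\zeta$ of $R_x(\pi/4),R_z(\pi/4)$ has defect $O(\zeta)$. Taking $w^{\sf T}w$, where $w$ approximates $R_x(\pi/8)$ or $R_z(\pi/8)$ by (S1), we obtain pairs of any fixed small defect.

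We now give fixed products of $u$ and $v$ that have defect $O(\zeta^2)$. We work at one $p$, in the frame of Eq.~(\ref{defect}). All implied constants are absolute. Let $\Gamma$ be the group generated by $R_x(\pi/4)$ and $R_z(\pi/4)$. Its generators have finite order, so each fixed $g\in\Gamma$ is represented by a product $\tilde g=g+O(\zeta)$ of positive powers of $u,v$.

\emph{Inverses to second order.} This step follows Bouland and Giurgica-Tiron \cite{Bouland}. If $x=R_x(\pi)+O(\zeta)$ and $z=R_z(\pi)+O(\zeta)$ lie in $SU(2)$, the XY-8 cycle \cite{Gullion} satisfies
\begin{equation}
xzxzzxzx=1+O(\zeta^2).\label{xy8}
\end{equation}
Indeed, the ideal product is $1$. When the first-order errors are moved to one end, the traceless error of $x$ appears conjugated once by each of $1,X,Y,Z$, and this sum vanishes. The same holds for $z$. Now let $\hat g$ represent $g^{-1}$, and take $x=\tilde g\hat gu^4$ and $z=v^4$. The product (\ref{xy8}) begins with $\tilde g$, so the rest of it is a word $\tilde g^-=\tilde g^{-1}+O(\zeta^2)$.

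\emph{Halving a small rotation.} Suppose a word has the form $e=1-i\boldsymbol\lambda\cdot\mathbf I+O(\zeta^2)$, with $\boldsymbol\lambda=O(\zeta)$. Then $\tilde ge\tilde g^-$ has the same form, with $\boldsymbol\lambda$ rotated by $g$. Multiplying two such words adds their vectors. The elements
\begin{equation}
g_\pm=R_z(\pm\pi/4)R_x(\theta)R_z(\mp\pi/4)
\end{equation}
rotate by $\theta$ about $(\hat x\pm\hat y)/\sqrt2$, and Rodrigues' formula gives
\begin{equation}
g_+\hat x+g_-\hat x=(1+\cos\theta)\,\hat x .
\end{equation}
For $\theta=\pi/4$ and $3\pi/4$ they belong to $\Gamma$. Using the two values in turn multiplies a vector along $\hat x$ by $(1+1/\sqrt2)(1-1/\sqrt2)=1/2$. The group $\Gamma$ also contains the $\pi/2$ rotations about all three axes. We can therefore halve or reverse a vector along any coordinate axis.

\emph{Correcting the errors.} Up to $O(\zeta^2)$,
\begin{gather}
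u^{16}=R_x(16\alpha),\qquad v^{16}=R_z(16\beta),\nonumber\\
(v^4u^4)^4=R_y(-8\gamma).
\end{gather}
For the last identity, the axis of $u$ is $(\cos\gamma,0,-\sin\gamma)$, so $\frac12\mathrm{Tr}(v^4u^4)=\gamma+O(\zeta^2)$. Thus $v^4u^4$ rotates by $\pi-2\gamma+O(\zeta^2)$ about an axis $\hat y+O(\zeta)$. Halving and reversing produce words $e_1,e_2,e_3$ that equal $R_x(-\alpha/2)$, $R_z(-\beta/2)$, $R_y(\gamma)$ up to $O(\zeta^2)$. Set
\begin{equation}
u'=(e_3e_1)^{\sf T}u\,(e_3e_1),\qquad v'=e_2^{\sf T}v\,e_2 .
\end{equation}
Both are exactly symmetric. Transposition fixes $R_x$ and $R_z$ and inverts $R_y$, so $u'=R_x(\pi/4)+O(\zeta^2)$ and $v'=R_z(\pi/4)+O(\zeta^2)$.

The formulas for $u',v'$ do not depend on $p$ or $\zeta$, and have at most some fixed number $M$ of factors $u,v$. Starting from a sufficiently small defect, $r$ iterations give defect at most $2^{-2^r}$ and size at most $CM^r$. Defect $\zeta$ is thus reached with size $C\ln^{\log_2M}(1/\zeta)$.

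Finally, $\Gamma$ contains the Hadamard and $T$ gates up to phases, and is dense in $SU(2)$. By the Solovay--Kitaev theorem \cite{Dawson}, any $q$ is within $\eta/2$ of a product of $\ell=O(\ln^4(1/\eta))$ of its generators. Substituting $u,v$ with $\zeta$ a small multiple of $\eta/\ell$ proves (S2), with $\psi(p)$ the frame angle of Eq.~(\ref{defect}).

\subsection{Details of the selective rotation}

\emph{(S3) Let $p_0\in K$, $q\in SU(2)$, $0<d\le a/4$ and $0<\xi\le1/2$. There is a word within $\xi$ of $q$ at $p_0$, and within $\xi$ of $1$ wherever $\dist(p,p_0)\ge d$. It has at most $C\ln^c(1/\xi d)$ factors, and duration at most $C_0d^{-1}\ln(1/\xi)+C\ln^c(1/\xi d)$.}

For now we allow negative delays and exact factors $g^\psi$, for any $g\in SU(2)$ and one fixed $\psi$. Such a factor can take any prescribed value at $p_0$. Let $\mu(w)=|\bra{-y}w\ket{+y}|$ be the flip amplitude in the eigenbasis of $Y$. A \emph{filter} is a word with $\mu=1$ at $p_0$. It \emph{rejects} $p$ if $\mu\le1/\sqrt2$ there.

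\emph{Fine filters.} We use a geometric ladder of scales, as in coherent imaging \cite{Low}. Fix a manifold $s$, and put $\nu=\nu_s(p_0)\ge a/2$ and $x=|\nu_s(p)-\nu|$. The axis of $E_s$ is perpendicular to $\hat y$, so for $\tau_m=3^m\pi/\nu$,
\begin{equation}
\mu(E_s(\tau_m))=|\sin(\nu_s(p)\tau_m/2)|=|\cos(x\tau_m/2)|.
\end{equation}
This filter rejects $p$ when $3^{-m}\nu/2\le x\le3^{1-m}\nu/2$. Use $m=0,1,\dots$, stopping at the first $m$ with $3^{-m}\nu/2\le d$. The longest delay is then at most $3\pi/2d$, and every $x\in[d,3\nu/2]$ is rejected. Together, the two manifolds reject all $p$ with $d\le\dist(p,p_0)\le a/2$.

\emph{Coarse filter.} Let $f(p)=\max\{0,1-2\dist(p,p_0)/a\}$. As $p_0$ varies, these functions form a bounded equicontinuous family. By the Arzel\`a--Ascoli theorem and (S1), one finite list of words approximates every $R_x(\pi f)$ within $1/4$. Multiply the appropriate word by a factor $g^\psi$, with $\|g-1\|\le1/4$, so that it equals $R_x(\pi)$ at $p_0$. The result has $\mu\le1/2$ wherever $\dist(p,p_0)\ge a/2$, including on all other species.

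There are $\Lambda\le C\ln(1/d)$ filters in all, and every $p$ at distance at least $d$ is rejected by one of them. Number the fine filters $i=1,2,\dots$ in order of decreasing delay $t_i$, and put the coarse filter last. Then
\begin{equation}
t_i\le\frac{3\pi}{2d}\,3^{-\lfloor(i-1)/2\rfloor}.\label{ti}
\end{equation}

\emph{Sharpening.} With $R=R_y(\pi/3)$, Grover's recursion \cite{Grover} gives
\begin{equation}
\mu(wRw^{-1}Rw)=\mu(w)^3.
\end{equation}
To check this, note that $R\propto\mathrm{diag}(\rho,1)$ in the $Y$ basis, with $\rho(\rho-1)=-1$. The flip amplitude is multiplied by $1+(\rho-1)[\rho(1-\mu^2)+\mu^2]=\rho\mu^2$.

Apply the recursion $r_i$ times to filter $i$ to obtain $w_i$. Writing $[w,w']=ww'w^{-1}w'^{-1}$, set $F_i=[w_i,R_y(\pi/2)]$. At $p_0$ the word $w_i$ reverses $\hat y$, so $F_i$ is a $\pi$ rotation. At a rejected point,
\begin{equation}
\|F_i-1\|=\sqrt2\,\mu(w_i)\le\sqrt2\cdot2^{-3^{r_i}/2}.\label{Fi}
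\end{equation}
Each $F_i$ contains $2\cdot3^{r_i}$ copies of the filter or its inverse.

\emph{Combining the filters.} As in Barrington's theorem \cite{Barrington}, the commutator serves as a logical AND:
\begin{equation}
\|[w,w']-1\|\le2\min\{\|w-1\|,\|w'-1\|\}.\label{and}
\end{equation}
Place the $F_i$ on the leaves of a binary tree, with leaf $i$ at depth at most $2\lfloor\log_2i\rfloor+1$. Such a tree exists by Kraft's inequality, since $\sum_{i\ge1}2^{-2\lfloor\log_2i\rfloor-1}=1$.

At each internal node, take the commutator of the two children. Before doing so, conjugate one child by a factor $g^\psi$ so that the two axes at $p_0$ meet at an angle $\pi/4$. The commutator of two $\pi$ rotations is a rotation by four times the angle between their axes. Every node is therefore again a $\pi$ rotation at $p_0$.

Conjugate the root to a word $F$ whose axis at $p_0$ is perpendicular to that of $q$. Choose $g$ so that $g^\psi(p_0)=q^{-1/2}$, a rotation about the axis of $q$. Then $\Sigma=[F,g^\psi]$ equals $q$ at $p_0$.

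Leaf $i$ occurs in $\Sigma$ at most $4i^2$ times, and Eq.~(\ref{and}) gives $\|\Sigma-1\|\le4i^2\|F_i-1\|$. Take the least $r_i$ for which this bound, with Eq.~(\ref{Fi}), is at most $\xi/2$. Then $\|\Sigma-1\|\le\xi/2$ wherever $\dist(p,p_0)\ge d$, and $3^{r_i}\le6\log_2(12i^2/\xi)$. By Eq.~(\ref{ti}), the fine filters take a total time
\begin{equation}
\sum_i8i^2\,3^{r_i}t_i\le\frac{C_0}{d}\ln\frac1\xi .
\end{equation}
The number of factors in $\Sigma$, and the time spent in coarse filters, are both at most $\ell=C\Lambda^3\ln(\Lambda/\xi)$. This bound does not depend on $\psi$.

\emph{Returning to positive delays.} Take $\psi$ from (S2) with $\eta=\xi/4\ell$. Replace each negative delay using
\begin{equation}
E_s(-t)=R_y(\pi)E_s(t)R_y(-\pi),\label{rev}
\end{equation}
and replace every $g^\psi$, including the rotations about $y$, by its word from (S2). This adds an error of at most $2\ell\eta=\xi/2$, and a size of at most $2\ell C\ln^c(1/\eta)$. After enlarging $c$, (S3) follows.

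\subsection{Error budget and electron dephasing}

Static offsets can be refocused within switched control \cite{Khaneja}, and here this can be done for all nuclei at once. By Eq.~(\ref{rev}), $(R_y(\pi)E_s(t))^4=1$. If the word $y$ approximates $R_y(\pi)$ within $\xi/4$, then $(yE_s(t))^4$ is within $\xi$ of $1$. Its imbalance is $4\Delta_y\pm4t$, where $\Delta_y$ is that of $y$. We append it to a word $w$, choosing $s$ and $t$ to make the total imbalance zero. The added duration is at most that of $w$ plus eight times that of $y$.

The gate $G$ uses at most an absolute number $n_0$ of collective and selective words. Build each with accuracy $\xi=\epsilon/2n_0N$, and pad it in this way. The map $p\mapsto\bar p$ preserves distances, so each of $p_j,\bar p_j,p_k,\bar p_k$ is at least $d$ from all the other points. Every padded word is thus within $2\xi$ of its ideal value at all $2N$ points. By Eq.~(\ref{V}), its error on the register is at most $2N\xi$, for every $\delta$. The errors sum to at most $\epsilon$, and (S2) and (S3) give Eqs.~(\ref{time}) and (\ref{count}). This proves (I).

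For (II), the windows are the blocks $D^{\pm1}$. Each contains six padded collective words, which gives Eq.~(\ref{coh}). Consider any environment that couples to the register only through $S_z$. During a selective word, it multiplies $V[w]$ by a unitary on the environment conditioned on $\sigma_z$. This factor commutes with every ideal selective rotation and with the ideal $D^{\pm1}$. Replacing all blocks by their ideal values costs at most $\epsilon$. The extra factors can then be moved to the end, where they leave the reduced nuclear state unchanged.

Markovian dephasing is equivalent to applying $\sigma_z$ at Poisson-distributed times, with rate $1/2T_{2e}$. Events outside the windows are harmless by the same argument. An event inside a window has probability at most $T_{\rm coh}/2T_{2e}$, which completes the proof of (II).

\subsection{Details of the speed limits}

Equation~(\ref{low1}) rests on the principle that a nearly symmetric system is slow to control \cite{Burgarth}. Fix the control, and regard its propagator $U$ and the operator $\mathcal O=U^{-1}X_kU$ as functions of $\mathbf h_l$. Wherever the gate succeeds,
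\begin{equation}
\|\mathcal O-Z_jX_k\|\le2\epsilon .\label{good}
\end{equation}
This remains true if the gate is accompanied by an arbitrary unitary on the electron and the other nuclei.

At $\mathbf h_l=\mathbf h_j$, the operator $\mathcal O$ commutes with the exchange of $j$ and $l$. It is then equally far from $Z_jX_k$ and $Z_lX_k$, which are a distance $2$ apart. Hence
\begin{equation}
\|\mathcal O-Z_jX_k\|\ge1\quad\text{at }\mathbf h_l=\mathbf h_j.\label{bad}
\end{equation}
Moving $\mathbf h_l$ by a distance $x$ changes the Hamiltonian by $x/4$ in norm, and so changes $\mathcal O$ by at most $Tx/2$. Therefore $T|\mathbf h_j-\mathbf h_l|\ge2(1-2\epsilon)\ge1$, which is Eq.~(\ref{low1}).

Within one species, the two notions of distance are equivalent:
\begin{equation}
2\,\dist(p,p')\le|\mathbf h-\mathbf h'|\le\kappa\,\dist(p,p').\label{equiv}
\end{equation}
The first inequality holds because $\nu_{\uparrow,\downarrow}=|\omega\hat z\pm\mathbf h/2|$. The second follows from $B\ge a$ and
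\begin{equation}
A=\frac{\nu_\uparrow^2-\nu_\downarrow^2}{2\omega},\quad
B^2=2(\nu_\uparrow^2+\nu_\downarrow^2)-4\omega^2-A^2 .
\end{equation}

To prove Eq.~(\ref{low2}), put $r=\kappa d$. The precise smallness condition on $d$ is that $2r\le1$, and that $r+d$ not exceed the distance from $p_j$ to $\bar p_j$, $p_k$ or $\bar p_k$. Set $\mathbf h_l=\mathbf h_j\pm z\hat z$, choosing the sign so that $0\le z\le1$ stays in $K$. By Eq.~(\ref{equiv}), the gate must succeed for all $z\in[r,2r]$.

By Eq.~(\ref{bad}), some matrix element $f(z)$ of $\mathcal O-Z_jX_k$ between unit vectors has $|f(0)|\ge1$. By Eq.~(\ref{good}), $|f|\le2\epsilon$ on $[r,2r]$. The Dyson series shows that $f$ is entire in $z$. For complex $z$ the anti-Hermitian part of the Hamiltonian has norm $|\mathrm{Im}\,z|/4$, so
\begin{equation}
|f(z)|\le2e^{T|\mathrm{Im}\,z|/2}.
\end{equation}

The two-constants theorem \cite{Ransford} states that a function which is analytic and bounded by $1$ in a half-plane, and bounded by $\epsilon$ on a boundary interval, is bounded by $\epsilon^{\vartheta(z)/\pi}$. Here $\vartheta(z)$ is the angle that the interval subtends at $z$. Applying it to $\frac12f(z)e^{\pm iTz/2}$ in the two half-planes gives
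\begin{equation}
\ln|f(z)|\le\ln2+\frac T2|\mathrm{Im}\,z|-\frac{\vartheta(z)}{\pi}\ln\frac1\epsilon .
\end{equation}
Since $\ln|f|$ is subharmonic, its mean on the circle $|z|=r$ is at least $\ln|f(0)|\ge0$. By scale invariance, the mean of $\vartheta/\pi$ on this circle is an absolute constant $c_1>0$. Thus
\begin{equation}
c_1\ln(1/\epsilon)\le\ln2+Tr/\pi\le(\ln2+1/\pi)\,Tr ,
\end{equation}
where the last step uses $Tr\ge1$ from Eq.~(\ref{low1}). This proves Eq.~(\ref{low2}).

\subsection{Dependence on the number of nuclei}

For $N\ge4|L|$, let $m=\lfloor\sqrt{N/4|L|}\rfloor$. The set $K$ is covered by $2m^2|L|\le N/2$ squares of side $1/m$, so at least half of the nuclei share a square with another nucleus. By Eq.~(\ref{low1}), each of these needs $T\ge m/\sqrt2$ for a controlled-$Z$ gate with any partner other than that neighbor. For couplings on a line, the same argument with intervals gives $T\ge N/C$.

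Conversely, place the couplings on a square grid in $[\frac12,1]\times[a,1]$. Its spacing is at least $1/(C\sqrt N)$, and all mirror points have $A\le-\frac12$. By Eq.~(\ref{equiv}), every nucleus is $d$-resolved with $d=1/(C\sqrt N)$.

For independent couplings of bounded density, nucleus $j$ can fail to be $d$-resolved in two ways. Another nucleus may lie within $\kappa d$ of $\mathbf h_j$ or of its mirror image, or else $2|A_j|<\kappa d$. The total probability is $O(Nd^2+d)$. Taking $d$ to be a small multiple of $1/\sqrt N$ makes this as small as desired.

\subsection{Finite pulse width}

Every electron rotation is, up to a phase, a product of boundedly many transverse rotations by at most $\pi$, and we count these in $P$. At Rabi frequency $\Omega$, each lasts at most $\pi/\Omega$. Leaving $\mathcal H$ on during the pulses changes the propagator by at most $\pi P\|\mathcal H\|/\Omega$, where $\|\mathcal H\|\le CN+|\delta|/2$. The error in (I) therefore stays below $2\epsilon$ whenever
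\begin{equation}
\Omega\ge\pi P\,(CN+|\delta|/2)/\epsilon .
\end{equation}
By Eq.~(\ref{count}), this sufficient Rabi frequency grows only polylogarithmically with the spectral resolution $1/d$.

\end{document}
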